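\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathbb Y}
\DeclareMathOperator{\diam}{diam}

\title{Axial subgroups and finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Sisto characterised the generalised loxodromic elements of a finitely generated group by two axioms on an action on a set. We show that for finitely presented groups a single instance of their second axiom is enough, and that a uniform version of it gives a characterisation valid in all groups. Both results extend to hyperbolically embedded subgroups. They are sharp: the single instance does not imply acylindrical hyperbolicity for finitely generated groups, and the original axioms do not imply it for countable groups.
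\end{abstract}

\maketitle

\section{Introduction}

This note is about recognising acylindrical hyperbolicity from an action on a bare set. Bader and Sisto \cite{BS} proved that, in a finitely generated group which is not virtually cyclic, the generalised loxodromic elements are exactly the \emph{axial} ones. We extend this to all groups and from elements to subgroups, and we determine how the axioms that are needed depend on the finiteness properties of the group.

Let $G$ act on a non-empty set $X$, let $H<G$ be an infinite subgroup, and let $D\subset X$ be a \emph{domain} for $H$, meaning that $HD=X$. Following \cite{BS}, we call a set \emph{bounded} if finitely many $H$-translates of $D$ cover it. Elements of $G$ under which all bounded sets have bounded image are \emph{tame}, and the others are \emph{wild}. We say that a bounded set $B$ \emph{controls} $h\in G$ if
\[ w \text{ wild and } hwD \text{ unbounded}\quad\Longrightarrow\quad X=wB\cup tB \text{ for some } t\in H. \]
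Suppose that $tD\cap D\neq\emptyset$ for only finitely many tame $t$ (this is Axiom 1 of \cite{BS}). We then call the pair $(H,D)$
\begin{itemize}
\item \emph{weakly axial} if some bounded set controls the identity $e$;
\item \emph{axial} if every element of $G$ is controlled by some bounded set;
\item \emph{uniformly axial} if one bounded set controls $e$ and all the elements of some generating set of $G$.
\end{itemize}
The same terms apply to $H$ if a suitable $D$ exists, and to an element $g$ of infinite order if $\langle g\rangle$ has a suitable $D$ which is a fundamental domain. The second condition is Axiom 2 of \cite{BS}.\footnote{The word ``wild'' is not printed in that axiom, but it has to be understood. Otherwise a wild $h$ and a suitable $w\in\langle g\rangle$ would force $X$ to be bounded.} Each condition implies the previous one (see the remark after Lemma \ref{lem:control}). A probability measure on $G$ is \emph{admissible} if its support generates $G$ as a semigroup.

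\begin{theorem}\label{thm:main}
Let $H$ be an infinite subgroup of infinite index in a group $G$, and let ``$*$-axial'' stand for any one of the three notions above. Consider the following statements, the last one only for countable $G$.
\begin{enumerate}
\item $H$ has finite index in a hyperbolically embedded subgroup of $G$.
\item $H$ is $*$-axial for some action of $G$ on a set.
\item $H$ is $*$-axial for the left regular action of $G$.
\item For some (any) admissible measure, $H$ is $*$-axial, with a measurable domain, for the action on an invariant conull subset of the Furstenberg-Poisson boundary.
\end{enumerate}
Then (2), (3), (4) are equivalent, and they follow from (1). They are equivalent to (1) in each of the following cases.
\begin{enumerate}[(a)]
\item The notion is ``uniformly axial'', and $G$ is arbitrary.
\item The notion is ``axial'', and $G$ is finitely generated.
\item The notion is ``weakly axial'', $H$ is finitely generated, and $G$ is finitely presented, or just of type $FP_2$ over some field.
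\end{enumerate}
For cyclic $H$, the domains can be taken to be fundamental domains.
\end{theorem}

An element of infinite order is generalised loxodromic if and only if it lies in a virtually cyclic hyperbolically embedded subgroup \cite[Theorem 1.4]{Osin}. So the main theorem of \cite{BS} is case (b) for cyclic $H$, and the other two cases give the following.

\begin{cor}\label{cor:elements}
Let $G$ be a group which is not virtually cyclic. An element of $G$ is generalised loxodromic if and only if it is uniformly axial for some action. If $G$ is finitely presented, this holds if and only if it is weakly axial for some action. In particular, $G$ is acylindrically hyperbolic if and only if it contains such an element.
\end{cor}

The hypotheses on $G$ in (b) and (c) cannot be relaxed to ``countable'' and ``finitely generated'', even if one only hopes to conclude that $G$ is acylindrically hyperbolic.

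\begin{theorem}\label{thm:sharp}
Let $H$ be a countably infinite group, for instance $\mathbb Z$.
\begin{enumerate}
\item $H$ is an axial subgroup of infinite index in a countable group which is not acylindrically hyperbolic.
\item If $H$ is finitely generated, then it is a weakly axial subgroup of infinite index in a finitely generated group which is not acylindrically hyperbolic.
\end{enumerate}
\end{theorem}

The proof of case (c) also gives a criterion with no reference to boundedness or tameness.

\begin{cor}\label{cor:pingpong}
Let $T$ be an infinite, finitely generated, proper subgroup of a finitely presented group $G$. Then $T$ is hyperbolically embedded if and only if there are a non-empty $G$-set $X$ and a subset $B\subset X$ such that
\begin{itemize}
\item $tB\cap B\ne\emptyset$ for only finitely many $t\in T$, and
\item every double coset of $T$, other than $T$, contains some $w$ with $X=B\cup wB$.
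\end{itemize}
\end{cor}

It is known that hyperbolically embedded subgroups can be recognised by the three projection axioms of Bestvina-Bromberg-Fujiwara \cite{BBF}, see \cite[Section 4.5]{DGO}, \cite[Theorem 2.11]{FPS} and \cite[Section 5]{BBFS}. Cases (a) and (b) combine this circle of ideas with the method of \cite{BS}. The main new points are Theorem \ref{thm:sharp} and case (c), which says that for finitely presented groups the finiteness axiom (P2) of \cite{BBF} can be dispensed with. Its proof uses Dunwoody's tracks \cite{Dun}. Finite presentability was used by Levitt \cite{Lev} and Bowditch-Crisp \cite{BC} in a related way, to turn non-nesting actions on trees and pretrees into isometric ones. See \cite{Sun} for a characterisation of acylindrical hyperbolicity by topological dynamics.

\subsection*{Outline}
In Section \ref{sec:axial} we encode an axial pair by a retraction of $G$ onto a subgroup, and use it to show that (2) implies (1) in the three cases. In Section \ref{sec:converse} we go back from hyperbolically embedded subgroups to retractions and from retractions to actions, which completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:pingpong}. Section \ref{sec:examples} contains the two constructions for Theorem \ref{thm:sharp}.

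\section{Axial subgroups are virtually hyperbolically embedded}\label{sec:axial}

\subsection{Heuristics}
Think of $G$ acting by homeomorphisms on a real tree, and of a point $v$ whose stabiliser $T$ acts freely on the directions at $v$. Given $wv\neq v$, the tree is covered by the direction at $v$ containing $wv$ and the direction at $wv$ containing $v$. This is all that control of $e$ asks for. (In particular, Corollary \ref{cor:pingpong} applies to such actions.) An arc through a translate of $v$ makes a turn there, whose size can be measured in $T$, and control of $h$ says that the turns of $[v,hv]$ have bounded size. If $G$ is finitely presented, very large turns spread along tracks in the Cayley complex, and we will be able to cut them off.

\subsection{Behrstock maps}
Throughout Sections \ref{sec:axial} and \ref{sec:converse}, $T$ denotes an infinite proper subgroup of $G$, and $W=G-T$. A \emph{retraction} is a map $p:G\to T$ with $p(e)=e$ and $p(tx)=tp(x)$ for $t\in T$. It is a \emph{Behrstock map} if there is a finite $F\subset T$ such that
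\begin{equation}\label{eq:B}
p(x)\in p(w)F\quad\text{or}\quad p(w^{-1}x)\in p(w^{-1})F\qquad\text{for all } w\in W,\ x\in G.
\end{equation}
The set of \emph{jumps} of $h\in G$ is
\[ J(h)=\{p(x)^{-1}p(xh)\mid x,xh\in W\}, \]
and we write $J(S)=\bigcup_{h\in S}J(h)$ for $S\subset G$.

Call a non-empty subset $D$ of a $G$-set $X$ \emph{proper} if $tD\cap D\neq\emptyset$ for only finitely many $t\in T$. Given such a $D$, we call a set bounded if finitely many $T$-translates of $D$ cover it, and \emph{cobounded} if its complement is bounded. If $D$ is a domain for a subgroup of $T$, this agrees with the earlier terminology. Since $T$ is infinite, $X$ is unbounded. Hence cobounded sets are unbounded, and they meet every unbounded set.

A proper set $D$ is \emph{adapted} to a retraction $p$ if there is a bounded set $B_0$ with
\begin{equation}\label{eq:adapted}
X=p(w)B_0\cup wp(w^{-1})B_0\qquad\text{for all } w\in W.
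\end{equation}
In this case $w^{-1}p(w)B_0$ is cobounded. Therefore, for a bounded set $B$, the finite set $E_B=\{t\in T\mid tB\cap B_0\neq\emptyset\}$ satisfies
\begin{equation}\label{eq:locate}
w\in W,\ a\in T,\ w^{-1}aB\text{ unbounded}\quad\Longrightarrow\quad a\in p(w)E_B.
\end{equation}

The next two lemmas adapt arguments from \cite[Section 2]{BS}.

\begin{lemma}\label{lem:cover}
Let $B\subset X$ be proper, and suppose that for every $w\in W$ there are $a,b\in T$ with $X=aB\cup wbB$. Then $B$ is adapted to a Behrstock map.
\end{lemma}

\begin{proof}
For $w\in W$ let $A(w)$ be the set of $a\in T$ such that $w^{-1}aB$ is cobounded. If $X=aB\cup wbB$, then $a\in A(w)$ and $b\in A(w^{-1})$. Since $A(tw)=tA(w)$ for $t\in T$, we can choose a retraction with $p(w)\in A(w)$ for all $w\in W$. Two cobounded sets meet, so $A(w)\subseteq p(w)E$, where $E=\{t\in T\mid tB\cap B\neq\emptyset\}$. Thus \eqref{eq:adapted} holds with $B_0=EB$.

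We check \eqref{eq:B} for the symmetric set $F=E_{B_0}$. Suppose $p(x)\notin p(w)F$. We claim that $x^{-1}wp(w^{-1})B_0$ is cobounded. This is clear if $x\in T$. If $x\in W$, then since $p(x)B_0$ and $p(w)B_0$ are disjoint, \eqref{eq:adapted} gives $X=xp(x^{-1})B_0\cup wp(w^{-1})B_0$, and the claim follows. The claim forces $w^{-1}x\in W$, and then \eqref{eq:locate} gives $p(w^{-1})\in p(w^{-1}x)F$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $(H,D)$ be weakly axial, with $H$ of infinite index. Then the tame elements form a subgroup $T$ in which $H$ has finite index, and $D$ is adapted to a Behrstock map onto $T$.
\end{lemma}

\begin{proof}
The elements of $H$ are tame, so $X$ is unbounded by Axiom 1. Let $B\supseteq D$ control $e$. If $w$ is wild, then $wbD$ is unbounded for some $b\in H$. Hence $X=aB\cup wbB$ for some $a\in H$, and this shows that $w^{-1}$ is wild as well. As products of tame elements are tame, the tame elements form a subgroup $T$. For $t\in T$ the set $tD$ meets an $H$-translate of $D$, so $[T:H]<\infty$ by Axiom 1. Now apply Lemma \ref{lem:cover} to $B$.
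\end{proof}

\begin{lemma}\label{lem:control}
Let $H$ have finite index in $T$, and let $D$ be a domain for $H$ adapted to a Behrstock map onto $T$. Then $(H,D)$ is weakly axial. Moreover, a single bounded set controls all the elements of $S\subset G$ if and only if $J(S)$ is finite.
\end{lemma}

\begin{proof}
The elements of $T$ are tame, and those of $W$ are wild by \eqref{eq:adapted}. So Axiom 1 holds. Since $J(e)=\{e\}$, it remains to prove the last statement. Choose finite sets $R,E\subset T$ with $T=HR$ and $B_0\subseteq ED$.

Suppose that $J(S)$ is finite, that $h\in S$ and $w\in W$, and that $hwD$ is unbounded. Then $x=(hw)^{-1}$ lies in $W$, and $p(x)\in E_D^{-1}$ by \eqref{eq:locate}. Hence $p(w^{-1})=p(xh)\in E_D^{-1}J(S)$. By \eqref{eq:adapted}, the set $E_D^{-1}J(S)B_0\cup RB_0$ controls $h$.

Conversely, suppose that $B$ controls $h$, and let $x,xh\in W$. As $x^{-1}p(x)B_0$ is unbounded, so is $x^{-1}aD$ for some $a\in p(x)E$. The element $w=(xh)^{-1}a$ is wild and $hwD=x^{-1}aD$, so $wB$ is cobounded. By \eqref{eq:locate} we have $a\in p(xh)E_B$. Thus $J(h)\subseteq EE_B^{-1}$.
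\end{proof}

Note that $J(h^{-1})=J(h)^{-1}$ and $J(h_1h_2)\subseteq J(h_1)J(h_2)\cup\{p(h_1^{-1})^{-1}p(h_2)\}$. So the elements with finitely many jumps form a subgroup, and uniformly axial pairs are axial.

\subsection{Projection systems}
Let $\Y=G/T$. Given a finite symmetric set $F\subset T$, we equip every coset with the word metric $d$ for $F$, allowing the value $\infty$. Sets of finite diameter are finite, and enlarging $F$ can only decrease distances.

A \emph{projection system} with constant $\theta\geq1$ consists of such an $F$ and a $G$-equivariant family of non-empty sets $\pi_Y(U)\subset Y$, for distinct $U,Y\in\Y$, such that the numbers $d_Y(U,V)=\diam(\pi_Y(U)\cup\pi_Y(V))$ satisfy
\begin{description}
\item[(P0)] $d_Y(U,U)\le\theta$, and
\item[(P1)] $\min\{d_Y(U,Z),d_Z(U,Y)\}\le\theta$ for distinct $U,Y,Z$.
\end{description}
The system is \emph{exact} if $d_Y(U,Z)>\theta$ implies $\pi_Z(U)=\pi_Z(Y)$, for distinct $U,Y,Z$. It is \emph{Lipschitz} if there is a connected graph on $\Y$ such that $d_Y(U,V)$ is uniformly bounded over all edges $UV$ and all $Y\neq U,V$.

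\begin{lemma}\label{lem:system}
A Behrstock map $p$ gives rise to a projection system, which is Lipschitz if $J(S)$ is finite for some generating set $S$ of $G$.
\end{lemma}

\begin{proof}
For $Y=aT$ set $p_Y(x)=ap(a^{-1}x)$ and $\pi_Y(U)=p_Y(U)$. Take $F$ symmetric in \eqref{eq:B}. That condition says that, for distinct cosets $Y\ni y$ and $Z\ni z$ and for all $x\in G$,
\begin{equation}\label{eq:Bcoset}
d(p_Y(x),p_Y(z))\le1\quad\text{or}\quad d(p_Z(x),p_Z(y))\le1.
\end{equation}
Taking $x\in Z$ with $d(x,p_Z(y))>1$, we see that $\diam\pi_Y(Z)\le2$. Then (P1) holds with $\theta=5$. If $J(S)$ is finite, we include it in $F$, and get $d_Y(xT,xsT)\le5$ for all $s\in S$ and $Y\neq xT,xsT$.
\end{proof}

Exactness can always be arranged when (P2) holds \cite[Theorem 4.1]{BBFS}. The proof given there uses (P2), which we do not have, so we need a different argument.

\begin{lemma}\label{lem:exact}
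Given a projection system with constant $\theta$, there is an exact one with constant $8\theta$ whose distances satisfy $d'_Y\le d_Y+4\theta$.
\end{lemma}

\begin{proof}
Fix $Z$. Consider the graph on $\Y-\{Z\}$ in which distinct $U,V$ are adjacent if $d_U(V,Z)>4\theta$ or $d_V(U,Z)>4\theta$. Call a vertex $V$ of an embedded path a \emph{top} if $d_V(U,Z)>2\theta$ for all other vertices $U$ of the path. We first prove:

\smallskip
$(\dagger)$ \emph{Let $\gamma$ be a path with top $V$, and let $Y\notin\gamma$ be adjacent to a vertex of $\gamma$. If $d_V(Y,Z)\le\theta$, then $d_Y(U,Z)>2\theta$ for all $U\in\gamma$.}
\smallskip

For $U\in\gamma-\{V\}$ we have $d_V(U,Z)>2\theta$ and hence $d_V(U,Y)>\theta$. By (P1), each of $d_Y(U,V)$, $d_U(V,Y)$, $d_U(V,Z)$ is at most $\theta$. So $d_Y(U,V)\le\theta$ and $d_U(Y,Z)\le2\theta$, and these two inequalities hold for $U=V$ too. The second one shows that a neighbour $U'\in\gamma$ of $Y$ satisfies $d_Y(U',Z)>4\theta$. The first one then gives $(\dagger)$.

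We now show by induction on $n$ that every embedded path $U_0,\dots,U_n$ has a top, the case $n=0$ being trivial. Let $V$ be a top of $U_0,\dots,U_{n-1}$. If $d_V(U_n,Z)\le\theta$, then $U_n$ is a top by $(\dagger)$. Otherwise, let $\gamma$ be the part of the path strictly after $V$, and let $V'$ be a top of $\gamma$. We have $d_V(V',Z)>\theta$, so $d_{V'}(V,Z)\le\theta$. Then $(\dagger)$ gives $d_V(U_n,Z)>2\theta$, and $V$ is a top of the whole path.

If $V$ is a top of a path, then $d_Z(U,V)\le\theta$ for all its vertices $U$. So the union $\pi'_Z(U)$ of the sets $\pi_Z(U')$, over all $U'$ in the component of $U$, has diameter at most $2\theta$. This gives $d'_Y\le d_Y+4\theta$. If $d'_Y(U,Z)>8\theta$, then $U$ and $Y$ are adjacent in the graph associated with $Z$, so $\pi'_Z(U)=\pi'_Z(Y)$. This is exactness, and it implies (P1).
\end{proof}

The following is a variant of \cite[Lemma 3.6]{BBFS}.

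\begin{lemma}\label{lem:triangle}
In an exact system, given $U_1,U_2,U_3\in\Y$, there are at most two other cosets $Y$ such that $d_Y(U_1,U_2)>2\theta$ and $\pi_Y(U_3)$ differs from both $\pi_Y(U_1)$ and $\pi_Y(U_2)$.
\end{lemma}

\begin{proof}
Any such $Y$ has $d_Y(U_i,U_3)>\theta$ for $i=1$ or $i=2$. Suppose that two of them, $Y$ and $Z$, share the value of $i$, say $i=1$. By (P1) we may assume $d_Z(U_1,Y)\le\theta$. Then $d_Z(Y,U_2)>\theta$, so $\pi_Y(U_2)=\pi_Y(Z)$. Hence $d_Y(U_1,Z)>2\theta$, so $\pi_Z(U_1)=\pi_Z(Y)$. Hence $d_Z(Y,U_3)>\theta$, so $\pi_Y(U_3)=\pi_Y(Z)=\pi_Y(U_2)$, a contradiction.
\end{proof}

Recall from \cite{DGO} that $T$ is \emph{hyperbolically embedded} if, for some $S\subset G$, the Cayley graph $\Gamma(G,S\sqcup T)$ is connected and hyperbolic, and the metric $\hat d$ on $T$ has finite balls. Here $\hat d$ is the infimal length of a path that uses no $T$-labelled edge between two vertices of $T$.

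\begin{prop}\label{prop:lip_to_he}
If there is a Lipschitz projection system, then $T$ is hyperbolically embedded.
\end{prop}

\begin{proof}
By Lemma \ref{lem:exact} we may assume that the system is exact. Increasing $\theta$, we may assume $d_Y(U,V)\le\theta$ for all edges $UV$ of a connected graph on $\Y$. By Lemma \ref{lem:triangle} and induction on the distance in this graph, the set $\{Y\neq U,V\mid d_Y(U,V)>2\theta\}$ is finite for all $U,V$. Together with (P0) and exactness, this says that the strong projection axioms of \cite{BBFS} hold with constant $2\theta$ (infinite distances are allowed there). By \cite[Lemma 3.1, Theorem 3.5]{BBFS}, the graph $\mathcal P$ on $\Y$ which joins $U$ and $V$ when $d_Y(U,V)\le6\theta$ for all $Y\ne U,V$ is connected and quasi-isometric to a tree.

Let $S$ be the set of $s\in W$ such that $T$ and $sT$ are adjacent in $\mathcal P$, $e\in\pi_T(sT)$ and $s\in\pi_{sT}(T)$. Any two adjacent cosets $U,V$ are joined by an $S$-labelled edge, going from $\pi_U(V)$ to $\pi_V(U)$. So $\Gamma(G,S\sqcup T)$ is connected and quasi-isometric to $\mathcal P$.

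Set $\rho(x)=\{x\}$ for $x\in T$ and $\rho(x)=\pi_T(xT)$ for $x\in W$. If $x,x'$ are the endpoints of an edge allowed in the definition of $\hat d$, then $\diam(\rho(x)\cup\rho(x'))\le6\theta$. Hence $d\le6\theta\hat d$ on $T$, and $\hat d$ has finite balls.
\end{proof}

\subsection{Finitely presented groups}
We now come to the main step. The new projections will in general be unboundedly far from the old ones.

\begin{prop}\label{prop:fp}
Suppose that $G$ is of type $FP_2$ over a field $k$ and that $T$ is finitely generated. If there is a projection system, then there is a Lipschitz one.
\end{prop}

\begin{proof}
The cycle space over $k$ of a locally finite Cayley graph of $G$ is a finitely generated $kG$-module. Replacing the generators by a large ball, we get a finite generating set, containing generators of $T$, for which the cycle space is spanned by triangles. Let $\Delta$ be the simplicial graph on $\Y$ obtained by collapsing each coset of $T$. By a \emph{triangle} of $\Delta$ we mean the image of a triangle whose vertices lie in three distinct cosets. There are finitely many $G$-orbits of triangles.

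Every antisymmetric $k$-valued function on the oriented edges of $\Delta$ which sums to zero around all triangles is a coboundary. Indeed, its pull-back to the Cayley graph is the coboundary of a function on $G$. This function is constant on cosets, since they span connected subgraphs.

\smallskip
\emph{Step 1: triangles.} By Lemma \ref{lem:exact} we may start with an exact system, with constant $\theta$. Consider the pairs formed by a triangle and a coset $Y$ which is either one of its vertices, or one of the cosets of Lemma \ref{lem:triangle} for some ordering of its vertices. There are finitely many orbits of such pairs. So, by enlarging $F$, we can arrange that for each such pair $d_Y(U,V)\le2\theta$ for all vertices $U,V\neq Y$ of the triangle. The system is still exact with constant $\theta$, and now:

\smallskip
$(\ddagger)$ \emph{If $U,V,V'$ span a triangle, $Y\neq U,V$ and $d_Y(U,V)>2\theta$, then $V'\ne Y$, and $\pi_Y(V')$ equals $\pi_Y(U)$ or $\pi_Y(V)$.}

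\smallskip
\emph{Step 2: the new projections.} A \emph{$Y$-level} is a maximal connected set of vertices of $\Delta-\{Y\}$ on which $\pi_Y$ is constant. A set $L$ of vertices \emph{shields} $U$ from $Y$ if every path from $U$ to $Y$ meets $L$. Any $U\neq Y$ is shielded from $Y$ by its own level. In the graph obtained by collapsing each $Y$-level to a vertex, all the levels that shield $U$ lie on any given geodesic from $U$ to $Y$. We call the one closest to $Y$ the \emph{$Y$-gate} of $U$. Gates have two basic properties.
\begin{description}
\item[(G1)] If a $Y$-level $L$ shields $U$ from $Y$, then $U$ has the same $Y$-gate as the vertices of $L$.
\item[(G2)] If adjacent vertices $U,V\neq Y$ have different $Y$-gates, then each of them lies in its own $Y$-gate.
\end{description}
For (G1), the levels that shield the vertices of $L$ are exactly the levels that shield $U$ and lie on the geodesic from $L$ onwards. For (G2), if $U$ does not lie in its gate, then this gate also shields $V$, and (G1) applies.

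Let $\sigma_Y(U)$ be the value of $\pi_Y$ on the $Y$-gate of $U$, and denote the associated distances by $d^\sigma_Y$. The family $\sigma$ is equivariant and satisfies (P0).

\smallskip
\emph{Step 3: we have $d^\sigma_Y(U,V)\le2\theta$ for every edge $UV$ of $\Delta-\{Y\}$.} Suppose not. Then $U$ and $V$ have different gates $L$ and $L'$. By (G2) we have $U\in L$ and $V\in L'$, so $d_Y(U,V)>2\theta$. Let $c$ be the function equal to $1$ on the edges from $L$ to $L'$, to $-1$ on their reverses, and to $0$ elsewhere. By $(\ddagger)$, a triangle with an edge from $L$ to $L'$ has its third vertex in $L\cup L'$. So $c$ sums to zero around triangles, and it is the coboundary of a function $f$.

The function $f$ is constant on $L$ and on $L'$, with different values. By symmetry we may assume $f(V)\neq f(Y)$. Every path from $V$ to $Y$ then contains an edge between $L$ and $L'$, so $L$ shields $V$ from $Y$. By (G1), $U$ and $V$ have the same gate, a contradiction.

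\smallskip
\emph{Step 4: $\sigma$ satisfies (P1) with constant $2\theta$.} Fix distinct $U,Y,Z$. Call a $Y$-level \emph{far} if its vertices $V$ satisfy $d_Y(V,Z)>\theta$, and define far $Z$-levels symmetrically. A far $Y$-level does not contain $Z$, and by exactness $\pi_Z$ is equal to $\pi_Z(Y)$ on it. So it is contained in a $Z$-level which is not far. By (G1) we get the following, as well as the symmetric statement.
\begin{description}
\item[(G3)] If a far $Y$-level $L$ shields $V\neq Z$ from $Z$, then $V$ has the same $Z$-gate as the vertices of $L$.
\end{description}

Suppose first that the $Y$-gate $L$ of $Z$ is far. If $L$ shields $U$ from $Y$, then $\sigma_Y(U)=\sigma_Y(Z)$ by (G1). Otherwise some path from $U$ to $Y$ misses $L$. Then $L$ shields both $U$ and $Y$ from $Z$, and $\sigma_Z(U)=\sigma_Z(Y)$ by (G3). In both cases we are done. The same argument applies if the $Z$-gate of $Y$ is far.

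Suppose now that neither of these two gates is far, and that $d^\sigma_Y(U,Z)$ and $d^\sigma_Z(U,Y)$ both exceed $2\theta$. By the triangle inequality, the $Y$-gate $L$ and the $Z$-gate $L'$ of $U$ are far. In particular, they are disjoint. Since $L$ is not the $Y$-gate of $Z$, by (G1) some path from $Z$ to $Y$ misses $L$. Hence $L$ shields the same vertices from $Y$ as from $Z$, and likewise for $L'$.

In particular $L$ shields $U$ from $Z$. By (G3), the vertices of $L$ have $Z$-gate $L'$, so $L'$ shields them from $Z$. Symmetrically, $L$ shields the vertices of $L'$ from $Y$, and hence from $Z$. But a shortest path from $L\cup L'$ to $Z$ meets only one of $L$ and $L'$. This contradiction completes Step 4, and with it the proof.
\end{proof}

\section{Hyperbolically embedded subgroups are axial}\label{sec:converse}

We first check, by a standard argument, that closest point projections are Behrstock maps.

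\begin{lemma}\label{lem:he_to_B}
If $T$ is hyperbolically embedded, then there is a Behrstock map onto $T$ with $J(S')$ finite for some generating set $S'$ of $G$.
\end{lemma}

\begin{proof}
We work in a graph $\Gamma(G,S\sqcup T)$ as in the definition. By \cite[Proposition 4.13]{DGO}, there is a finite symmetric set $F\subset T$ containing $e$ with the following property. If one side of a geodesic polygon with at most five sides is a $T$-labelled edge in a coset $Z$, and the polygon has no other $T$-labelled edge in $Z$, then the label of that side lies in $F$.

Let $p(x)$ be a point of $T$ closest to $x$, chosen $T$-equivariantly, and define $p_Y$ as in Lemma \ref{lem:system}. If $s\in S'=S\cup T$ and $x,xs\in W$, the quadrilateral with vertices $x,xs,p(xs),p(x)$ shows that $p(x)^{-1}p(xs)\in F$. So $J(S')\subseteq F$.

To prove \eqref{eq:Bcoset}, which is equivalent to \eqref{eq:B}, we may assume that $x$ is at least as close to $Y$ as to $Z$. A geodesic from $x$ to $p_Y(x)$ then has no edge with both ends in $Z$. The pentagon with vertices $x,p_Y(x),y,p_Z(y),p_Z(x)$ shows that $p_Z(x)\in p_Z(y)F$.
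\end{proof}

Next we produce adapted domains. No assumption on jumps is made here, so there may be no hyperbolic space whose boundary we could use. We therefore treat the Furstenberg-Poisson boundary directly.

\begin{prop}\label{prop:domains}
Let $p$ be a Behrstock map onto a subgroup $T$ of infinite index, and let $H$ have finite index in $T$. Then $H$ has a domain adapted to $p$ in each of the following $G$-sets.
\begin{enumerate}
\item $G$ itself.
\item An invariant conull subset of the Furstenberg-Poisson boundary, if $G$ is countable and $\mu$ is any admissible measure.
\end{enumerate}
In the second case the domain is measurable. If $H$ is cyclic, it can be taken to be a fundamental domain.
\end{prop}

\begin{proof}
It suffices to find an adapted domain $D$ for $T$. Indeed, if $T=HR$ with $R$ finite, then $D'=RD$ is an adapted domain for $H$. If $H=\langle g\rangle$, then by properness $D'-\bigcup_{n>0}g^nD'$ is a fundamental domain with the same bounded sets.

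For (1) take $D=p^{-1}(e)$. Then \eqref{eq:adapted} with $B_0=FD$ is a restatement of \eqref{eq:B}.

For (2), let $\bar T=T\cup\{\infty\}$ be the one-point compactification, and let $G$ act on $\bar T^G$ by $(x\xi)(y)=\xi(yx)$. Let $\Omega$ be the closure of the orbit of $p$, and let $\nu$ be a $\mu$-stationary probability measure on this compact metrisable space. Every $\xi\in\Omega$ is $T$-equivariant and satisfies
\[ \xi(y)\in p(w)F\quad\text{or}\quad\xi(w^{-1}y)\in p(w^{-1})F\qquad\text{for all } w\in W,\ y\in G. \]
So the sets $\{\xi\mid\xi(y^{-1})=\infty\}$, indexed by $yT\in G/T$, are pairwise disjoint, and $G$ permutes them as it permutes $G/T$. Since $G/T$ is infinite, they are $\nu$-null by the maximum principle. Thus the law $\lambda_y$ of $\xi(y)$ is a probability measure on $T$. The map $y\mapsto\lambda_y$ is $\mu$-harmonic and $T$-equivariant, and
\begin{equation}\label{eq:measureB}
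\lambda_y(p(w)F)+\lambda_{w^{-1}y}(p(w^{-1})F)\ge1\qquad\text{for all } w\in W,\ y\in G.
\end{equation}

Let $(z_n)$ be the random walk and $\omega$ its boundary point. Almost surely, for all $x\in G$, the measures $\lambda_{xz_n}$ converge pointwise to a limit $\lambda_{x\omega}$ which depends only on $x\omega$. The expectation of $\lambda_\omega$ is $\lambda_e$, so $\lambda_\omega$ is almost surely a probability measure.

We also have $\lambda_{z_ns}\to\lambda_\omega$ almost surely for every $s\in G$, by an argument of Guivarc'h and Raugi \cite{GR}. Namely, $\mu^{*m}(s)>0$ for some $m$, and $\sum_n\mathbb E|\lambda_{z_{n+m}}(t)-\lambda_{z_n}(t)|^2<\infty$ for each $t\in T$ by orthogonality of martingale increments. Hence $\sum_n|\lambda_{z_ns}(t)-\lambda_{z_n}(t)|^2$ is almost surely finite. Since the limit is a probability measure, the convergence holds in $\ell^1(T)$.

Given $\epsilon>0$, choose a finite $E\subset T$ with $\lambda_e(E)>1-\epsilon$, and then $t\in T$ such that no left translate of $F$ meets both $E$ and $tE$. For each $w\in W$, one of $\lambda_e,\lambda_t$ gives mass less than $\epsilon$ to $p(w^{-1})F$. By \eqref{eq:measureB}, one of $\lambda_w,\lambda_{wt}$ gives mass more than $1-\epsilon$ to $p(w)F$. The walk visits $W$ infinitely often, so almost surely $\lambda_\omega$ gives mass more than $1-2\epsilon$ to some left translate of $F$. Letting $\epsilon\to0$, we see that any two atoms of $\lambda_\omega$ lie in a common left translate of $F$.

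Pass to an invariant conull set $X$ on which this holds, on which $\lambda_{t\omega}=t\lambda_\omega$ for all $t\in T$, and on which the limiting form of \eqref{eq:measureB} holds. Set $D=\{\omega\in X\mid\lambda_\omega(e)>0\}$, so that $tD=\{\omega\in X\mid\lambda_\omega(t)>0\}$. Then $TD=X$, and $tD$ meets $D$ only if $t\in F^{-1}F$. Finally, \eqref{eq:measureB} gives \eqref{eq:adapted} with $B_0=FD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:tame} and \ref{lem:control} and Proposition \ref{prop:domains}, each of (2), (3), (4) is equivalent to the existence of a Behrstock map onto a subgroup $T$ containing $H$ with finite index, subject to the following condition.
\begin{itemize}
\item For ``weakly axial'': no condition.
\item For ``axial'': $J(h)$ is finite for every $h\in G$.
\item For ``uniformly axial'': $J(S)$ is finite for some generating set $S$.
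\end{itemize}
By Lemma \ref{lem:he_to_B}, (1) implies the strongest of these conditions.

Conversely, in cases (a) and (b), Lemma \ref{lem:system} gives a Lipschitz projection system. In case (c) the group $T$ is finitely generated, and we get one from Lemma \ref{lem:system} and Proposition \ref{prop:fp}. In all cases $T$ is hyperbolically embedded by Proposition \ref{prop:lip_to_he}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pingpong}]
The two conditions on $B$ are the hypotheses of Lemma \ref{lem:cover}. So they imply that $T$ is hyperbolically embedded, by Lemma \ref{lem:system} and Propositions \ref{prop:fp} and \ref{prop:lip_to_he}. For the converse take $X=G$ and $B=p^{-1}(F)$, with $p$ as in Lemma \ref{lem:he_to_B}.
\end{proof}

\section{Axial subgroups need not be hyperbolically embedded}\label{sec:examples}

Recall that $N<G$ is \emph{$s$-normal} if $N\cap xNx^{-1}$ is infinite for every $x\in G$. In both constructions we use that $s$-normal subgroups of acylindrically hyperbolic groups are acylindrically hyperbolic \cite[Corollary 1.5]{Osin}.

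\subsection{A countable group}
The idea is to allow infinite powers of words, as in Lyndon's groups with parametric exponents \cite{Lyn}, but never infinite powers of elements of $H$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $Q=H*\langle z\rangle$ with $z$ of infinite order. Each $x\in Q$ has a unique reduced form $h_0z^{\pm1}h_1\cdots z^{\pm1}h_m$, with $h_i\in H$ possibly trivial. Set $p(x)=h_0$ and $E(x)=\{e,h_0,\dots,h_m\}$.

If $w\notin H$ and $p(x)\neq p(w)$, then no letter $z^{\pm1}$ cancels in the product $w^{-1}x$. So $p(w^{-1}x)=p(w^{-1})$ and $p(w)^{-1}p(x)\in E(w^{-1}x)$. Hence $p$ is a Behrstock map with $F=\{e\}$, and $J(y)\subseteq E(y)$ for all $y$. We also have $E(x^{-1})=E(x)^{-1}$ and $E(xy)\subseteq E(x)E(y)$. If $x$ is not conjugate into $H$, cyclic reduction shows that $E(x^n)\subseteq E(x)E(x)$ for all $n\geq1$.

Take the ultrapower of $Q$ along a non-principal ultrafilter on $\mathbb N$. The elements represented by sequences $(x_n)$ with $\bigcup_nE(x_n)$ finite form a subgroup $\hat Q\supseteq Q$. For these elements the ultralimit $p(x)=\lim p(x_n)\in H$ exists. If $w\in\hat Q-H$, then $w_n\notin H$ for almost all $n$. So $p:\hat Q\to H$ is again a Behrstock map with $F=\{e\}$, and $J(y)\subseteq\bigcup_nE(y_n)$ is finite for every $y\in\hat Q$.

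Let $K$ be the kernel of the map $Q\to H$ killing $z$. It is torsion-free, and no non-trivial element of it is conjugate into $H$. Let $\hat K\lhd\hat Q$ consist of the elements with $x_n\in K$ for almost all $n$. For $x\in\hat K$, the element $x^*=(x_n^{\,n})$ lies in $\hat K$, and $\langle x,x^*\rangle\cong\mathbb Z^2$ if $x\neq e$.

Let $G$ be the smallest subgroup of $\hat Q$ that contains $Q$ and is such that $N=G\cap\hat K$ is closed under $x\mapsto x^*$. It is countable, and $H$ is axial in $G$ by Proposition \ref{prop:domains} and Lemma \ref{lem:control}. Every non-trivial element of the infinite normal subgroup $N$ lies in a copy of $\mathbb Z^2$ in $N$. Generalised loxodromics have virtually cyclic centralisers, so $N$ is not acylindrically hyperbolic, and neither is $G$.
\end{proof}

\subsection{A finitely generated group}
This group will be an amalgam $A*_CP$ with $H<P$. We make $P$ act on a tree as in the heuristic discussion, and we embed $C$ into $A$ so as to make $A$ $s$-normal.

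Let $P$ be the free product of $H$ with the free group on $t_1,t_2,\dots$, and let $P_n=\langle H,t_1,\dots,t_n\rangle$. Fix a sequence $(u_n)$ that lists each element of $P$ infinitely often, and set $C_0=\{e\}$. Recursively, let $b_n=u_n$ if $u_n\in P_{n-1}-C_{n-1}$, and let $b_n$ be a non-trivial element of $H$ otherwise. Set
\[ t_n'=b_n^{-1}t_nb_n,\qquad C_n=\langle C_{n-1},t_n,t'_n\rangle,\qquad C=\bigcup_n C_n. \]
The normal closure of $t_n$ in $P_n$ is freely generated by the conjugates $xt_nx^{-1}$ with $x\in P_{n-1}$, and the cosets $C_{n-1}$ and $C_{n-1}b_n^{-1}$ are disjoint. It follows that $C_n=C_{n-1}*\langle t_n\rangle*\langle t'_n\rangle$ and $C_n\cap P_{n-1}=C_{n-1}$. So $C$ is free on the elements $t_n,t'_n$, and every $b\in P-C$ is equal to $b_n$ for infinitely many $n$.

\begin{lemma}\label{lem:P}
There is an $H$-equivariant map $q:P/C\to H$ with the following property. For every $w\in P-H$ there are $a,b\in H$ such that each $x\in P/C$ satisfies $q(x)=a$ or $q(w^{-1}x)=b$.
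\end{lemma}

\begin{proof}
Let $\mathcal T$ be the free product of copies of $\mathbb Q$ indexed by $H$, with the left-invariant metric for which the length of an element is the sum of the absolute values of its syllables. This is a countable $\mathbb Q$-tree with infinitely many directions at every point. The group $H$ acts on it isometrically by permuting the factors, and fixes the identity element $v$. For $x\neq v$, let $\delta(x)\in H$ be the index of the first syllable of $x$. The map $\delta$ is equivariant and constant on each direction at $v$. In particular, $H$ acts freely on $\mathcal T-\{v\}$. Every non-degenerate segment meets infinitely many $H$-orbits, since the distance from $v$ takes infinitely many values on it.

Fix $o\neq v$. We will extend this action to an action of $P$ by betweenness-preserving bijections, such that $C$ fixes $o$, the stabiliser of $v$ is $H$, and $v\notin Po$. This is enough. Indeed, set $q(yC)=\delta(yo)$. For $w\in P-H$ we have $wv\neq v$, so each $x\in Po$ lies in the direction at $v$ containing $wv$ or in the direction at $wv$ containing $v$. That is, $\delta(x)=\delta(wv)$ or $\delta(w^{-1}x)=\delta(w^{-1}v)$.

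We build the action of each $t_n$ by back-and-forth, as a union of betweenness isomorphisms $\tau_n$ between finite non-empty median-closed subsets. Such a partial map can be extended to a given point $x$ in at most two moves. First, the projection $x'$ of $x$ to the convex hull of the domain, if it is new, lies between two neighbouring points of the domain. It can be sent to any point strictly between their images. Second, if $x\neq x'$, then $x$ can be sent to any point in a direction at $\tau_n(x')$ that misses the range. The same goes for $\tau_n^{-1}$. In each move the possible images meet infinitely many $H$-orbits. We always choose the image in a \emph{fresh} orbit, that is, one containing neither $v$, nor $o$, nor the point being mapped, nor any point used so far by any of the partial maps.

At stage $n$ we first extend $\tau_1,\dots,\tau_{n-1}$ until the point $b_no$ can be evaluated by following the normal form of $b_n$. We then start $\tau_n$ as the identity of $\{o,b_no\}$. Finally we add the first $n$ points of $\mathcal T$ to the domains and ranges of $\tau_1,\dots,\tau_n$. In the limit we get an action of $P$ in which all the $t_n$ and $t'_n$ fix $o$.

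Let $\Lambda$ be the graph whose vertices are the $H$-orbits, with an edge from $Hx$ to $Ht_nx$ for each pair $(n,x)$. Each move in the construction attaches a previously isolated vertex, other than $Hv$ and $Ho$, by an edge which is not a loop. Starting a map $\tau_n$ only adds loops in the component of $Ho$. Hence the component of $Hv$ is a tree, and it does not contain $Ho$. In particular $v\notin Po$.

Suppose that some element of $P-H$ fixes $v$, and choose one whose reduced form has the least number of letters $t_n^{\pm1}$. Applying its letters to $v$ one at a time, we trace a closed path of positive length in a tree. This path backtracks. So the word has a subword $t_n^{\mp1}ht_n^{\pm1}$ in which $h\in H$ fixes the point it is applied to. As the word is reduced we have $h\neq e$, so that point is $v$. The part of the word applied before $h$ then contradicts minimality.
\end{proof}

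Let $A=PSL_2(\mathbb Z[1/2])$. This group is finitely generated. It is not acylindrically hyperbolic, because its proper quotients are finite by the normal subgroup theorem \cite{Mar}, whereas acylindrically hyperbolic groups are SQ-universal \cite{DGO,Osin}. It acts on the circle $S^1$. Call a subgroup $\Sigma<A$ \emph{thin} if some open arc is disjoint from all its translates by non-trivial elements of $\Sigma$. A thin subgroup is Fuchsian of the second kind. So it acts freely and properly discontinuously on a dense open set $O\subseteq S^1$, the complement of its limit set.

\begin{lemma}\label{lem:thin}
If $\Sigma$ is thin and $a\in A-\Sigma$, then there is $c\in A$ of infinite order such that $\langle\Sigma,c,a^{-1}ca\rangle$ is thin and equal to $\Sigma*\langle c\rangle*\langle a^{-1}ca\rangle$.
\end{lemma}

\begin{proof}
Choose $\xi\in O\cap aO$ which is fixed by none of the countably many non-trivial elements $a\sigma$, $\sigma\in\Sigma$. Then $\xi$ and $a^{-1}\xi$ lie in different $\Sigma$-orbits in $O$. So, for a small open arc $I\ni\xi$, the arcs $\sigma I$ and $\sigma a^{-1}I$, $\sigma\in\Sigma$, are pairwise disjoint. Take disjoint open arcs $I',I''\subset I$. A high power $c$ of a hyperbolic element of $A$ with both fixed points in $I'$ satisfies $c^m(S^1-I')\subset I'$ for all $m\neq0$. By ping-pong, each non-trivial element of the free product maps $I''$ into $I'$, into $a^{-1}I'$, or into $\bigcup_{\sigma\ne e}\sigma(I\cup a^{-1}I)$. These sets are all disjoint from $I''$.
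\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We define an embedding $C\to A$ on finitely many basis elements at a time. The images chosen so far will always freely generate a thin subgroup $\Sigma$. We go through a countable list of tasks of two kinds.

A task of the first kind is to assign an image to a given basis element, if it has none. This is possible by Lemma \ref{lem:thin}, since $A$ is not discrete and so $\Sigma\neq A$.

There is one task of the second kind for each sequence $y_1,a_1,y_2,\dots,a_{m-1},y_m$ with $y_i\in P-C$ and $a_i\in A$. Choose distinct indices $n_1,\dots,n_m$ such that $b_{n_i}=y_i$ and no $t_{n_i}$ or $t'_{n_i}$ has an image yet. For $i=1,\dots,m-1$ in turn, proceed as follows. If $a_i$ lies in the current group $\Sigma$, abandon the task. Otherwise apply Lemma \ref{lem:thin} to $a_i$, and send $t'_{n_i}$ to $c$ and $t_{n_{i+1}}$ to $a_i^{-1}ca_i$.

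Use the resulting embedding to form $G=A*_CP$. All the $t_n$ lie in $C<A$, so $G=\langle A,H\rangle$ is finitely generated. Every double coset of $A$, other than $A$, contains an element $y=y_1a_1\cdots a_{m-1}y_m$ with $y_i\in P-C$ and $a_i\in A-C$. The corresponding task was not abandoned. So in $G$ we have $y_i^{-1}t_{n_i}y_i=t'_{n_i}$ and $a_i^{-1}t'_{n_i}a_i=t_{n_{i+1}}$, and hence $y^{-1}t_{n_1}y=t'_{n_m}$. Thus $A\cap yAy^{-1}$ is infinite. This shows that $A$ is $s$-normal, so $G$ is not acylindrically hyperbolic.

It remains to see that $H$ is weakly axial. Let $X=G/A$, viewed as a set of vertices of the Bass-Serre tree. For $x\in X$, let $r(x)\in P/C$ be the first edge of the geodesic from the vertex $P$ to $x$. The map $r$ is $P$-equivariant, so $B=(q\circ r)^{-1}(e)$ is a fundamental domain for $H$.

For $w\in P-H$, Lemma \ref{lem:P} gives $a,b\in H$ with $X=aB\cup wbB$. For $w\notin P$, let $\epsilon_\pm\in P/C$ be the first edge of the geodesic from $P$ to $w^{\pm1}P$. Every $x\in X$ satisfies $r(x)=\epsilon_+$ or $r(w^{-1}x)=\epsilon_-$, so $X=q(\epsilon_+)B\cup wq(\epsilon_-)B$. By Lemmas \ref{lem:cover} and \ref{lem:control}, the pair $(H,B)$ is weakly axial.
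\end{proof}

\begin{thebibliography}{BBFS}

\bibitem[BS]{BS} U. Bader and A. Sisto, \emph{Characterising acylindrical hyperbolicity via permutation actions}, arXiv:2207.02828 (2022).

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem[BBFS]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32.

\bibitem[BC]{BC} B. H. Bowditch and J. Crisp, \emph{Archimedean actions on median pretrees}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001), 383--400.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

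\bibitem[Dun]{Dun} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[FPS]{FPS} R. Frigerio, M. B. Pozzetti and A. Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. \textbf{8} (2015), 1123--1155.

\bibitem[GR]{GR} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 187--242.

\bibitem[Lev]{Lev} G. Levitt, \emph{Non-nesting actions on real trees}, Bull. London Math. Soc. \textbf{30} (1998), 46--54.

\bibitem[Lyn]{Lyn} R. C. Lyndon, \emph{Groups with parametric exponents}, Trans. Amer. Math. Soc. \textbf{96} (1960), 518--533.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.

\bibitem[Osi]{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

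\bibitem[Sun]{Sun} B. Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1711--1745.

\end{thebibliography}

\end{document}
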